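\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\len}{length}
\newcommand{\Oq}{\mathcal O_q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\HH}{\mathrm H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\begin{document}

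\title[Nonstandard quantized coordinate rings]
{Homological properties of nonstandard quantized coordinate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Hopf algebra of finite Gelfand--Kirillov dimension with the same
tensor category of comodules as the generic quantized coordinate ring
$\Oq(G)$ of a semisimple group. We prove that $H$ is noetherian,
Auslander-regular and Cohen--Macaulay, and is a domain if $G$ is simply
connected. We also prove that every $2$-cocycle twist of a Hopf factor of
$\Oq(G)$ is noetherian, Auslander--Gorenstein and Cohen--Macaulay. This holds
over any field and at roots of unity of odd order (prime to $3$ in type
$G_2$), and so covers all twists of affine group schemes of finite type.
The proofs reduce fibre functors to finite fields and require no
classification of cocycles.
\end{abstract}

\keywords{Quantum group, fibre functor, cocycle twist, noetherian Hopf algebra,
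Auslander-regular, Cohen--Macaulay}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A semisimple group $G$ has many quantizations. Besides the standard algebra
$\Oq(G)$ there are its multiparameter versions, the quantizations of the
Belavin--Drinfeld structures \cite{ESS}, and, at $q=1$, the Jordanian
deformations. What they share with the standard algebra is its tensor
category of comodules. One would like their good ring-theoretic behaviour
to follow from this feature alone. Our purpose is to show that it does,
as soon as the growth is polynomial.

The standard algebra is well understood. The Auslander-regular and
Cohen--Macaulay properties were proved by Levasseur and Stafford for $SL_n$
\cite{LS}, and by Goodearl and Zhang for all $G$ and transcendental $q$
\cite{GZ}. Lu, Wu and Zhang \cite{LWZ} and Yakimov \cite{Ya} extended this
work, and the question in \cite{GZ} about Hopf factors of $\Oq(G)$ now has a
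positive answer. All these arguments use normal elements that come from the
triangular shape of the standard $R$-matrix. An arbitrary twist comes with no
such elements, and one must first prove that it is noetherian.

Write $\cC(K)$ for the category of finite dimensional right comodules over a
Hopf algebra $K$. We call $H$ a \emph{twist} of $K$ if there is a linear
monoidal equivalence $\cC(K)\to\cC(H)$ that preserves dimensions. Every
$2$-cocycle deformation of $K$ is a twist. When $K$ is a factor of $\Oq(G)$,
the condition on dimensions is automatic if $\GKdim H<\infty$
(Lemma \ref{growth}). It cannot be omitted, because $\cC(\Oq(SL_2))$ is also
realized by Hopf algebras of exponential growth \cite{Bi1}.

\begin{theorem}\label{main1}
Let $G$ be a split connected semisimple group over a field $k$. Assume that
$q\in k^\times$ is not a root of unity, or that $q=1$ and
$\operatorname{char}k=0$. Let $H$ be a Hopf algebra of finite GK-dimension
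such that $\cC(H)$ is monoidally equivalent to $\cC(\Oq(G))$. Then $H$ is
affine, noetherian, Auslander-regular and Cohen--Macaulay, and
$$\gldim H=\GKdim H=\dim G.$$
If $G$ is simply connected, then $H$ is a domain.
\end{theorem}

For $SL_n(\CC)$ the homological conclusions already follow from the fusion
rules and the dimensions of the simple comodules (Corollary \ref{SLn}). Hopf
algebras with these data were classified by Ohn for $n=3$ \cite{Oh}.

Our second result concerns the question of Brown and Goodearl \cite{BG1}, in
the strong form recorded in \cite[Question 1.1]{Br}:
\begin{enumerate}
\item[] {\it Is every noetherian Hopf algebra Auslander--Gorenstein and
AS-Gorenstein?}
\end{enumerate}
We do not settle this in general. We settle it for all twists of quantum
subgroups, where the noetherian property is part of the conclusion. Call
$q\in k^\times$ \emph{admissible} if it is not a root of unity, or if its
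order is odd and, when $G$ has a factor of type $G_2$, prime to $3$.

\begin{theorem}\label{main2}
Let $k$ be any field, $q\in k^\times$ admissible, and $K$ a Hopf factor of
$\Oq(G)$. Every twist $H$ of $K$ has $\GKdim H=\GKdim K$. Moreover, $H$ and
all its Hopf factors are affine, noetherian, Auslander--Gorenstein,
AS-Gorenstein and Cohen--Macaulay, and have quasi-Frobenius classical
quotient rings.
\end{theorem}

Since $q=1$ is admissible, $K$ may be any affine commutative Hopf algebra.

A \emph{fibre functor} for $K$ is an exact faithful linear monoidal functor
$F$ from $\cC(K)$ to finite dimensional vector spaces. We extend it to all
comodules by direct limits. It takes comodule algebras to algebras, and
$F(K)$ is the associated Galois object. If $F$ comes from a cocycle, $F(K)$ is
the one-sided twist of $K$. Both theorems above rest on the following.

\begin{theorem}\label{main3}
Let $K$ be as in Theorem \textup{\ref{main2}}, and $F$ a dimension-preserving
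fibre functor for $K$. Then $F(K)$ is noetherian.
\end{theorem}

For $K=\mathcal O(\Gamma)$, with $\Gamma$ a connected complex algebraic group,
Gelaki proved this when $\Gamma$ is nilpotent \cite{Ge1} or solvable
\cite{Ge2}. Transfer theorems for twists over finite groups and finite
dimensional Hopf algebras are due to Davies \cite{Da} and Chirvasitu--Smith
\cite{CS}. Zhu \cite{Zh} studied the transfer of the AS-Gorenstein property
along monoidal equivalences.

Two hypotheses organize the proofs. We say that
\begin{enumerate}
\item[(P)] holds for a fibre functor $F$ if $F(K)$ admits an algebra
homomorphism to a simple artinian algebra $D$;
\item[(N)] holds for a connected graded algebra $B$ if $B$ is noetherian and
each graded prime factor other than $k$ has a nonzero homogeneous normal
element of positive degree.
\end{enumerate}
In Sections \ref{secP} and \ref{secN} we show that (P) carries the
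homological consequences of (N) from $B$ to $F(B)$. This adapts the descent
method of \cite{Da,CS}, with $D$ in place of a finite dimensional Galois
object. In Section \ref{secfin} we prove (P) over a finite field, by applying
the pigeonhole principle to the Frobenius twists of a comodule. In Section
\ref{secint} we reduce an arbitrary $F$ to a finite field. Proving a graded
algebra noetherian by such a reduction is an idea of Artin, Tate and Van den
Bergh \cite{ATV}.

We do not know whether the growth hypothesis in Theorem \ref{main1} can be
replaced by the chain condition.

\begin{question}
Suppose $H$ is noetherian and $\cC(H)$ is monoidally equivalent to
$\cC(\Oq(G))$. Must $\GKdim H$ be finite?
\end{question}

Noetherian means left and right noetherian, and unmarked tensor products are
over the base field or ring. For a finitely generated module $M$ over a
noetherian algebra $H$, put $j(M)=\inf\{i\mid\Ext^i_H(M,H)\ne0\}$. Recall that
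$H$ is \emph{Auslander--Gorenstein} if it has finite injective dimension and
$j(N)\ge i$ for all submodules $N\subseteq\Ext^i_H(M,H)$, on both sides. It is
\emph{Auslander-regular} if also $\gldim H<\infty$, and \emph{Cohen--Macaulay}
if $j(M)+\GKdim M=\GKdim H<\infty$ for all $M\ne0$.

All antipodes below are bijective. This property passes along monoidal
equivalences, since it says that comodules have duals on both sides. It
passes to Hopf factors of a noetherian Hopf algebra by the chain condition on
ideals. For a connected graded algebra $B$ we write
$\HH^i_\mm(M)=\varinjlim\Ext^i_B(B/B_{\ge n},M)$. The Rees ring of a filtered
algebra $A$ is $\widetilde A=\bigoplus_nA_{\le n}t^n$.

\section{Consequences of (P)}\label{secP}

Fix a Hopf algebra $K$ and a fibre functor $F$, and put $Z=F(K)$. If $B$ is a
comodule algebra, an \emph{equivariant} $B$-module is a $B$-module in the
category of comodules. The functor $F$ takes these to $F(B)$-modules. By
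exactness, $F(XY)=F(X)F(Y)$ for subcomodules $X,Y\subseteq B$. Our aim in this
section is the following.

\begin{proposition}\label{descent}
Suppose $F$ satisfies \textup{(P)}. Let $B$ be a connected graded comodule
algebra with $B\otimes D$ noetherian, and put $R=F(B)$.
\begin{enumerate}
\item[(a)] $R$ is a noetherian graded subalgebra of $B\otimes D$.
\item[(b)] Let $M$ be a graded left $R$-module and
$M_D=(B\otimes D)\otimes_RM$. As graded left $D$-modules,
$$M_D\cong D\otimes M,\qquad \HH^i_\mm(M_D)\cong D\otimes\HH^i_\mm(M),$$
where the local cohomology of $M_D$ is taken over $B$. The same holds for
right modules.
\end{enumerate}
\end{proposition}

Write $|X|$ for the space $X$ with trivial coaction. Applying $F$ to the
coaction $X\to|X|\otimes K$ gives a map $\theta_X\colon F(X)\to X\otimes Z$.
These maps are natural in $X$, and
$\theta_{X\otimes Y}(a\otimes b)=\theta_X(a)_{13}\theta_Y(b)_{23}$. Given any
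algebra homomorphism $Z\to D$, we also write $\theta$ for the composite
$F(X)\to X\otimes D$.

\begin{lemma}\label{theta}
The following maps are bijective:
\begin{align*}
F(X)\otimes D&\to X\otimes D,& a\otimes d&\mapsto\theta(a)d,\\
D\otimes F(X)&\to X\otimes D,& d\otimes a&\mapsto d\theta(a).
\end{align*}
\end{lemma}

\begin{proof}
For $D=Z$ they are the images under $F$ of the comodule isomorphisms
$X\otimes K\to|X|\otimes K$ and $K\otimes X\to|X|\otimes K$ given by
$x\otimes h\mapsto\sum x_0\otimes x_1h$ and
$h\otimes x\mapsto\sum x_0\otimes hx_1$. For general $D$, tensor over $Z$ on
the appropriate side.
\end{proof}

\begin{lemma}\label{complexes}
Let $B$ be a noetherian connected graded comodule algebra and $R=F(B)$. There
is a direct system of complexes $Q_n$ of graded equivariant right $B$-modules
such that
$$\HH^i_\mm(N)=\varinjlim\HH^i(Q_n\otimes_BN),\qquad
\HH^i_\mm(M)=\varinjlim\HH^i(F(Q_n)\otimes_RM)$$
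for all graded left $B$-modules $N$ and graded left $R$-modules $M$.
\end{lemma}

\begin{proof}
Each finitely generated graded equivariant left module is a quotient of
$B\otimes V$ for some finite dimensional graded comodule $V$. So $B/B_{\ge n}$
has an equivariant resolution $P_n$ by modules of this form. Using pullbacks,
we can choose these resolutions successively so that $P_{n+1}$ maps to $P_n$
over the natural surjection.

Let $V^\vee$ be the dual for which $V\otimes V^\vee\to k$ is colinear. Then
$\Hom_B(B\otimes V,B)=V^\vee\otimes B$, and $Q_n=\Hom_B(P_n,B)$ is an
equivariant complex. This gives the first formula. The complex $F(P_n)$
resolves $R/R_{\ge n}$ by finitely generated free modules. Monoidal functors
preserve duals, so $F(Q_n)=\Hom_R(F(P_n),R)$. This gives the second.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{descent}}]
(a) The map $\theta\colon R\to B\otimes D$ is a graded algebra homomorphism.
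By Lemma \ref{theta}, $B\otimes D$ is free over $R$ on both sides. Hence $R$
is noetherian.

(b) Let $Q$ be a graded equivariant right $B$-module. The second map in Lemma
\ref{theta} is an isomorphism $D\otimes F(Q)\cong Q\otimes D$ of
$(D,R)$-bimodules. Therefore
$$Q\otimes_BM_D=(Q\otimes D)\otimes_RM\cong D\otimes(F(Q)\otimes_RM),$$
naturally in $Q$. Take $Q=B$, and then $Q=Q_n$.
\end{proof}

\section{Consequences of (N)}\label{secN}

If $B$ satisfies (N), then $\GKdim B<\infty$ \cite[Proposition 0.9]{YZ}, and
$B\otimes D$ is noetherian for every noetherian algebra $D$
\cite[Propositions 4.3, 4.9, 4.10]{ASZ}. We shall also use that local
cohomology over a noetherian connected graded algebra may be computed over
any graded factor ring through which the module structure factors
\cite[Lemma 8.2]{AZ}.

Let $D$ be simple artinian. For a graded $D$-module $N$ whose components have
finite length, put
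$$\gamma(N)=\limsup_{r\to\infty}\ \log_r\sum_{|n|\le r}\len N_n .$$
For $D=k$ and $N$ finitely generated over an affine connected graded algebra,
this is $\GKdim N$. We say that a finitely generated graded
$B\otimes D$-module $M$ satisfies (C) if, for all $i$,
\begin{enumerate}
\item[(C1)] $\HH^i_\mm(M)$ has components of finite length, vanishes in large
degrees, and has $\gamma(\HH^i_\mm(M))\le i$;
\item[(C2)] $\HH^i_\mm(M)=0$ if $i>\gamma(M)$.
\end{enumerate}
A connected graded algebra \emph{satisfies} (C) if it is noetherian of finite
GK-dimension and all its finitely generated graded left and right modules
satisfy (C) with $D=k$. This passes to graded factor rings.

\begin{proposition}\label{propC}
If $F$ satisfies \textup{(P)} and $B$ is a graded comodule algebra satisfying
\textup{(N)}, then $F(B)$ satisfies \textup{(C)}.
\end{proposition}

\begin{proof}
Comparing lengths in Lemma \ref{theta} shows that $F(B)$ and $B$ have the same
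Hilbert series. By Proposition \ref{descent} and symmetry, it suffices to
prove (C) for all finitely generated graded left $B\otimes D$-modules.

Condition (C) is preserved by extensions. By noetherian induction we may
assume that it holds over $(B/I)\otimes D$ for every nonzero graded ideal $I$.
If $B$ is not prime, every module is an extension of two such modules, and we
are done. The case $B=k$ is clear. So let $B$ be prime, and let $x$ be a
nonzero normal element of degree $e>0$. Then $x$ is regular and induces a
graded automorphism of $B$.

The $x$-torsion submodule of $M$ has a finite filtration with factors killed
by $x$. We may thus assume that $x$ acts injectively on $M\ne0$. The module
$N=M/xM$ satisfies (C). Since $\len M_n=\sum_{j\ge0}\len N_{n-je}$, we have
$\gamma(N)\le\gamma(M)-1$. The long exact sequence of local cohomology
contains
$$\HH^{i-1}_\mm(N)_{n+e}\longrightarrow\HH^i_\mm(M)_n
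\xrightarrow{\ x\ }\HH^i_\mm(M)_{n+e}.$$
As $x$ acts locally nilpotently on $\HH^i_\mm(M)$, it follows that
$$\len\HH^i_\mm(M)_n\le\sum_{j\ge1}\len\HH^{i-1}_\mm(N)_{n+je}.$$
This inequality gives (C1) and (C2) for $M$.
\end{proof}

The next result is close to theorems of Wu--Zhang \cite{WZ} and Lu--Wu--Zhang
\cite{LWZ} on Hopf algebras with dualizing complexes. We prove the version
that we need.

\begin{proposition}\label{hopf}
Let $H$ be a Hopf algebra with an exhaustive algebra filtration by
subcoalgebras, such that $H_{\le0}=k$ and $\widetilde H$ satisfies
\textup{(C)}. Then $H$ is affine, noetherian, Auslander--Gorenstein,
AS-Gorenstein and Cohen--Macaulay, and has a quasi-Frobenius classical
quotient ring. Moreover, $\injdim H=\GKdim H$.
\end{proposition}

\begin{proof}
Put $B=\widetilde H$. Then $H=B/(t-1)$ is affine and noetherian. By (C1), $B$
satisfies the condition $\chi$ \cite[\S3]{AZ}, and by (C2) its local
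cohomological dimension is finite, on both sides. So $B$ has a balanced
dualizing complex $\widetilde\Omega$ \cite[Theorem 6.3]{VdB}, and
$$\Ext^{-i}_B(M,\widetilde\Omega)\cong\HH^i_\mm(M)^*$$
for finitely generated graded $M$, where $*$ is the graded dual.

The functor $\pi(M)=M/(t-1)M$ is exact on graded modules, and
$\Omega=\pi(\widetilde\Omega)[-1]$ is a dualizing complex over $H$
\cite[Theorem 6.2]{YZ}. Passing from a nonzero finitely generated $H$-module
to its Rees module for a good filtration raises the GK-dimension by one,
and $\pi$ lowers it by at least one. Since $\pi$ commutes with $\Ext$,
condition (C) yields
\begin{equation}\tag{E2.1}\label{E21}
\begin{gathered}
\GKdim\Ext^{-i}_H(M,\Omega)\le i,\\
\Ext^{-i}_H(M,\Omega)=0\quad\text{if }i>\GKdim M,
\end{gathered}
\end{equation}
for all finitely generated left or right $H$-modules $M$.

Now $B$ is a graded right $H$-comodule algebra. Lemma \ref{complexes}, with
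$N=B$, makes $\HH^i_\mm(B)$ an equivariant right $B$-module. Its components
are finite dimensional, so its graded dual is an equivariant left $B$-module.
Applying $\pi$, we see that each $\HH^j(\Omega)$ is a Hopf module, and hence a
free left $H$-module. Thus $\Omega\cong\bigoplus_j\HH^j(\Omega)[-j]$ as a
complex of left modules.

Since $\RHom_H(\Omega,\Omega)\cong H^{\mathrm{op}}$, exactly one of these
modules is nonzero, say $\HH^{-d}(\Omega)$. If its rank is $r$, then
$M_r(H)\cong H$, and uniform dimension forces $r=1$. Right multiplication on a
generator defines an automorphism of $H$, so $\HH^{-d}(\Omega)$ is free of
rank one on the right as well. Hence $H$ has finite injective dimension, and
\eqref{E21} becomes
$$\GKdim\Ext^i_H(M,H)\le d-i,\qquad j(M)\ge d-\GKdim M.$$

These two inequalities give the Auslander condition. By the double $\Ext$
spectral sequence, $M$ has a finite filtration whose factors are subquotients
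of the modules $\Ext^i(\Ext^i(M,H),H)$ with $i\ge j(M)$. GK-dimension is exact
because $\gr H$ is noetherian, so $\GKdim M\le d-j(M)$. Therefore
$j(M)+\GKdim M=d$ for $M\neq0$. Taking $M=H$ and $M=k$ gives
$\GKdim H=d=\injdim H$. Finally, an Auslander--Gorenstein, Cohen--Macaulay
Hopf algebra is AS-Gorenstein \cite[Lemma 6.1]{BZ} and has a quasi-Frobenius
quotient ring \cite[Theorem 6.1]{AjSZ}.
\end{proof}

\section{Fibre functors over finite fields}\label{secfin}

Let $X$ be the weight lattice of $G$ and $X^+$ the monoid of dominant weights.
Put $\deg\lambda=\langle\lambda,2\rho^\vee\rangle$. For a commutative
$\ZZ[v^{\pm1}]$-algebra $\Lambda$, let $A_\Lambda$ be obtained by base change
from Lusztig's integral quantized coordinate ring \cite[29.5]{Lu}. Its
comodules are the integrable weight modules over the divided power form of the
quantized enveloping algebra. By $\Oq(G)$ we mean $A_k$, with $v\mapsto q$. In
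this section we prove:

\begin{proposition}\label{finite}
Let $\kappa$ be a finite field in which the image of $v$ is admissible, and $F$
a dimension-preserving fibre functor for $A_\kappa$. Then $F(A_\kappa)$ has a
nonzero finite dimensional module.
\end{proposition}

We first list the standard facts used here and in the next section.

(Q1) \cite[Chapters 14, 27, 31]{Lu}. The Weyl module $\Delta(\lambda)$ is
$\Lambda$-free, and is the universal integrable module generated by a highest
weight vector $v_\lambda$. Over the negative part of the enveloping algebra,
its defining relations are $F_\alpha^{(n)}v_\lambda=0$ for $\alpha$ simple and
$n>\langle\lambda,\alpha^\vee\rangle$. Contravariant duality is monoidal,
preserves weights, and takes $\Delta(\lambda)$ to $\nabla(\lambda)$. It comes
from an isomorphism $A_\Lambda^{\mathrm{cop}}\cong A_\Lambda$. We have
$$\Hom(\Delta(\lambda),\nabla(\mu))=\delta_{\lambda\mu}\Lambda,\qquad
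\Ext^1(\Delta(\lambda),\nabla(\mu))=0.$$
So if $M$ is $\Delta$-filtered and $N$ is $\nabla$-filtered, then $\Hom(M,N)$
is free of finite rank and commutes with base change. Both classes of modules
are closed under tensor products. A $\Delta$-filtration can be ordered so that
larger weights come first. A module in both classes is \emph{tilting}. Over a
field, the indecomposable tilting modules are classified by their highest
weights, which have multiplicity one (see \cite{AST}).

(Q2) \cite[29.2, 29.3]{Lu}. The algebra $A_\Lambda$ is filtered by
subcoalgebras $A_{\le n}$, compatibly with base change. The quotient
$A_{\le n}/A_{\le n-1}$ is the sum, over $\lambda\in X^+$ of degree $n$, of the
tensor products of the left and right comodules $\nabla(\lambda)$. The
coefficients of a tilting module with highest weight $\lambda$ lie in
$A_{\le\deg\lambda}$ and map onto the summand indexed by $\lambda$. By Weyl's
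formula, the rank of $A_{\le n}$ is asymptotic to a positive multiple of
$n^{\dim G}$.

(Q3) \cite[35.1.9, 35.1.10]{Lu}. If $v$ has admissible finite order $\ell$ in
a field $\kappa$, the quantum Frobenius map embeds $\kappa[G]$ as a Hopf
subalgebra of $A_\kappa$, multiplying weights by $\ell$.

(Q4) \cite{AW,RH}. Induction from the Borel subgroup satisfies the tensor
identity and Kempf's vanishing theorem. Hence $\nabla(\lambda)\otimes N$ is
$\nabla$-filtered if $\lambda+\mu$ is dominant for every weight $\mu$ of $N$.
If $\kappa$ in (Q3) has characteristic $p$, then the Steinberg modules
$\mathrm{St}_r=\nabla((\ell p^r-1)\rho)$ of the simply connected cover are
simple, hence tilting. So in this case, given finitely many
$N\in\cC(A_\kappa)$, there is a tilting module $\Sigma\ne0$ with every
$\Sigma\otimes N$ tilting. Indeed, take
$\Sigma=\mathrm{St}_r\otimes\mathrm{St}_r$ with $r\gg0$; its weights lie in the
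root lattice.

\begin{lemma}\label{rees}
Over any field, the Rees ring $\widetilde A$ satisfies \textup{(N)}.
\end{lemma}

\begin{proof}
We follow \cite[I.8.16--I.8.18]{BG2}. Choose tilting modules $T_i$ whose
highest weights $\lambda_i\neq0$ form a finite generating set of $X^+$. By
(Q2), $\widetilde A$ is generated by $t$ and the elements
$u^i_{ab}t^{\deg\lambda_i}$, where $u^i$ is the coefficient matrix of $T_i$ in
a basis of weight vectors. Define the level of $u^i_{ab}$ to be
$\deg(\operatorname{wt}b)-\deg(\operatorname{wt}a)$.

The commutativity isomorphisms \cite[32.1.5]{Lu} give relations
$\mathcal R\,u^i_1u^j_2=u^j_2u^i_1\,\mathcal R$. Here $\mathcal R$ is the sum of
an invertible diagonal matrix and terms that strictly lower the weight in the
first factor. So $u^i_{ab}$ commutes with each $u^j_{cd}$ up to a nonzero
scalar, modulo products of a coefficient of $T_j$ with a coefficient of $T_i$
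of smaller level. These relations are homogeneous in $\widetilde A$. Thus the
generators, ordered by level, form a normalizing sequence. The algebra is
noetherian by \cite[Lemma 8.2]{ATV}, and in any graded factor the first
surviving generator is normal.
\end{proof}

\begin{lemma}\label{frob}
In the situation of \textup{(Q3)}, $A_\kappa=W\cdot\kappa[G]$ for some finite
dimensional subcomodule $W$.
\end{lemma}

\begin{proof}
Put $O=\kappa[G]$, a commutative domain. If $r$ elements of $A_{\le c}$ are
right $O$-independent, then $r\dim A_{\le n}\le\dim A_{\le\ell n+c}$ for all
$n$. So $r\le\ell^{\dim G}$. Let $W$ contain a maximal independent family.
Then $M=A_\kappa/WO$ is an equivariant torsion $O$-module.

Let $Y\subseteq M$ be a finite dimensional subcomodule. Its annihilator $J$ is
a nonzero ideal of $O$. It is also a right coideal, being the kernel of a
comodule map $O\to\Hom_\kappa(Y,M)$. A nonzero right coideal contains an
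element $a$ with $\epsilon(a)=1$, and then $1=\sum a_1S(a_2)\in J$. Hence
$M=0$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{finite}}]
Let $p=\operatorname{char}\kappa$ and $Z_0=F(\kappa[G])$. Embed $G$ in $SL_n$,
so that $\kappa[G]$ is generated by the entries of a multiplicative matrix
$(u_{ij})$. Let $V_r$ be the comodule with matrix $(u_{ij}^{p^r})$, and $W_r$
the span of these entries.

Choose a basis of the $n$-dimensional space $F(V_r)$, and let
$z^{(r)}\in M_n(Z_0)$ be the matrix of $\theta_{V_r}$. It is invertible by
Lemma \ref{theta}, applied to $\kappa[G]$, and its entries span $F(W_r)$. The
entries $z_{ab}$ of $z^{(0)}$ generate $Z_0$.

The flip $V_r\otimes V_0\to V_0\otimes V_r$ is a comodule isomorphism. Its
image under $F$ is an invertible $n^2\times n^2$ matrix over $\kappa$, which we
divide into $n\times n$ blocks $c^{(r)}_{eb}$. Naturality of $\theta$ says that
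\begin{equation}\tag{E3.1}\label{E31}
z^{(r)}z_{ab}=\sum_e z_{ae}\,z^{(r)}c^{(r)}_{eb}\qquad\text{for all }a,b.
\end{equation}
Because $\kappa$ is finite, there are $r<s$ with $c^{(r)}=c^{(s)}$. Put
$y=z^{(s)}(z^{(r)})^{-1}$. Multiplying \eqref{E31} on the left by $y$ and
subtracting the same equation for $s$, we obtain
$$\sum_e(yz_{ae}-z_{ae}y)\,z^{(r)}c^{(r)}_{eb}=0\qquad\text{for all }a,b.$$
As $c^{(r)}$ and $z^{(r)}$ are invertible, $yz_{ae}=z_{ae}y$. Thus the entries
of $y$ generate a central affine subalgebra $C\subseteq Z_0$, and
$F(W_s)\subseteq C\,F(W_r)$.

Let $U_m$ be the span of the monomials of degree at most $m$ in the $u_{ij}$.
For $m>n^2(p^s-1)$ we have $U_m=W_sU_{m-p^s}+U_{m-1}$. Since $p^r<p^s$,
$$F(U_m)\subseteq C\,F(W_rU_{m-p^s})+F(U_{m-1})\subseteq C\,F(U_{m-1}).$$
So $Z_0$ is a finitely generated $C$-module. By Lemma \ref{frob},
$Z=F(A_\kappa)=F(W)Z_0$ is a nonzero finitely generated right $C$-module.
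Choose a maximal ideal $\mathfrak n$ of $C$ with $Z\mathfrak n\ne Z$. Then
$Z/Z\mathfrak n$ is the required left $Z$-module.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{secint}

A fibre functor involves infinitely many scalars, so it is not evident that it
can be reduced modulo any prime. We show that on tilting modules it is
controlled by finitely many of them.

Choose tilting modules $T_1,\dots,T_m$ over $k$, with highest weights of
multiplicity one that generate $X^+$. They are defined, together with a
$\Delta$-filtration and a $\nabla$-filtration of each, over a finitely
generated subring $\Lambda_0\subseteq k$ containing $q^{\pm1}$. Until further
notice we work over $\Lambda_0$.

For a word $w$ in the letters $1,\dots,m$, let $T_w$ be the corresponding tensor
product, $\lambda_w$ its highest weight, and $v_w$ the product of fixed highest
weight generators. There are maps
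$$\Delta(\lambda_w)\xrightarrow{\ \iota_w\ }T_w
\xrightarrow{\ \pi_w\ }\nabla(\lambda_w)$$
preserving these generators, and $\pi_w$ is onto with $\nabla$-filtered kernel.
Let $\cW$ be the monoidal category of the $T_w$ and all comodule maps between
them. Let $\cW_N$ be the $\Lambda_0$-linear monoidal subcategory, with the same
objects, generated by the maps between words of length at most $N$.

The proof of the next lemma combines the idea of Elias's light ladders
\cite{El} with that of the cellular bases of Andersen, Stroppel and
Tubbenhauer \cite{AST}.

\begin{lemma}\label{ladders}
$\cW_N=\cW$ for $N\gg0$.
\end{lemma}

\begin{proof}
We enlarge $N$ finitely many times during the proof.

\emph{Step 1. If $\lambda_u=\lambda_w$, some map $T_u\to T_w$ in $\cW_N$ takes
$v_u$ to $v_w$.} Such a map exists in $\cW$, since $\pi_u$ lifts through
$\pi_w$. A finitely generated commutative monoid is finitely presented. So $u$
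and $w$ are connected by replacements of subwords of bounded length by words of
bounded length and the same weight. Compose the corresponding maps.

\emph{Step 2. Let $u,x$ be words of weights $\mu,\nu$. Every
$g\colon\Delta(\mu)\otimes T_i\to\nabla(\nu)$ equals $\pi_xh(\iota_u\otimes1)$
for some $h\colon T_u\otimes T_i\to T_x$ in $\cW_N$.} Let $\xi(y)$ be the
highest weight coefficient of $g(v_\mu\otimes y)$. By the universal property
and the presentation in (Q1), $g\mapsto\xi$ is a bijection onto the functionals
on $T_i$ that are supported in weight $\nu-\mu$ and satisfy
\begin{equation}\tag{E4.1}\label{E41}
\xi(F_\alpha^{(n)}T_i)=0\qquad\text{for $\alpha$ simple and }
n>\langle\mu,\alpha^\vee\rangle.
\end{equation}
We may assume $\xi\ne0$. Let $c$ exceed $|\langle\tau,\alpha^\vee\rangle|$ for
all weights $\tau$ of $T_1,\dots,T_m$ and all simple $\alpha$. Then
$F_\alpha^{(n)}T_i=0$ for $n>c$. By Step 1 we may reorder the letters of $u$.
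So assume $u=u''u'$, where $u'$ has length at most
$c\cdot\operatorname{rank}G$ and its weight $\mu'$ satisfies
$$\langle\mu',\alpha^\vee\rangle\ge
\min\{\langle\mu,\alpha^\vee\rangle,c\}\qquad\text{for all simple }\alpha.$$
Then $\nu'=\mu'+\nu-\mu$ is dominant, and $\xi$ satisfies \eqref{E41} for
$\mu'$. So $\xi$ defines a map $\Delta(\mu')\otimes T_i\to\nabla(\nu')$. By the
vanishing of $\Ext^1$, this map extends and lifts to
$h'\colon T_{u'}\otimes T_i\to T_{x'}$, where $x'$ has weight $\nu'$. Only
finitely many $\nu'$ occur, so we may assume that $h'$ lies in $\cW_N$.

The map $1\otimes h'\colon T_u\otimes T_i\to T_{u''x'}$ gives the functional
$\xi$. Composing it with a map $T_{u''x'}\to T_x$ from Step 1 produces $h$.

\emph{Step 3. For all words $w,x$, every map $T_w\to\nabla(\lambda_x)$ lifts
through $\pi_x$ to a map in $\cW_N$.} We use induction on the length of $w$.
The empty word is trivial. Assume the claim for $w$.

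Take a filtration $0=M_0\subset M_1\subset\cdots$ of $T_w$ with
$M_j/M_{j-1}=\Delta(\mu_j)$, such that $\mu_l<\mu_j$ implies $l>j$. Choose words
$u_j$ of weight $\mu_j$. The canonical map $\Delta(\mu_j)\to\nabla(\mu_j)$
extends to $T_w/M_{j-1}$, and by assumption it lifts to
$f_j\colon T_w\to T_{u_j}$ in $\cW_N$. The module $M_{j-1}$ is generated by
vectors of weights $\mu_l$ with $l<j$. If $\mu_l\ne\mu_j$, this weight does not
occur in $T_{u_j}$, and $\pi_{u_j}$ is injective in weight $\mu_j$. Therefore
\begin{equation}\tag{E4.2}\label{E42}
f_j(M_{j-1})=0,\quad\text{and $f_j$ induces $\iota_{u_j}$ on }M_j/M_{j-1}.
\end{equation}
Suppose $g\colon T_w\otimes T_i\to\nabla(\lambda_x)$ vanishes on
$M_{j-1}\otimes T_i$. By Step 2 there is $h$ in $\cW_N$ such that
$g-\pi_xh(f_j\otimes1)$ vanishes on $M_j\otimes T_i$. Running through all $j$
proves the claim for the word $wi$.

\emph{Step 4.} Apply Step 3 to the contravariant duals of the $T_i$, and
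dualize. It follows that every map $\Delta(\lambda_u)\to T_x$ equals $h\iota_u$
for some $h$ in $\cW_N$. Now suppose $\phi\colon T_w\to T_x$ vanishes on
$M_{j-1}$. By \eqref{E42} there is $h$ in $\cW_N$ such that $\phi-hf_j$
vanishes on $M_j$. Running through all $j$ shows that every $\phi$ lies in
$\cW_N$.
\end{proof}

Let $F$ be a dimension-preserving fibre functor for $\Oq(G)$. Choose bases of
the spaces $F(T_i\otimes k)$. The monoidal structure then gives bases of all
$F(T_w\otimes k)$. By Lemma \ref{ladders}, there is a finitely generated ring
$\Lambda$, with $\Lambda_0\subseteq\Lambda\subseteq k$, containing the matrix
entries of $F(f)$ for every $f$ in $\cW$. Let $E(w)$ be the $\Lambda$-span of
the basis for $w$. By base change in (Q1), $E$ is a $\Lambda$-linear monoidal
functor on the category of the $T_w\otimes\Lambda$.

For any $\Lambda$-algebra $\Gamma$ and $A_\Gamma$-comodule $Y$, define
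$$F_\Gamma(Y)=\Bigl(\bigoplus_w\Hom(T_w\otimes\Gamma,Y)\otimes_\Lambda E(w)\Bigr)
\Big/\bigl\langle fg\otimes a-f\otimes E(g)a\bigr\rangle .$$
This is an additive functor, and $F_\Gamma(T_w\otimes\Gamma)=E(w)\otimes\Gamma$.
Tensor products of maps give associative and unital natural maps
\begin{equation}\tag{E4.3}\label{E43}
F_\Gamma(Y)\otimes F_\Gamma(Y')\longrightarrow F_\Gamma(Y\otimes Y').
\end{equation}

\begin{lemma}\label{basechange}
Let $Y$ be a $\nabla$-filtered comodule over $\Lambda$. Then $F_\Lambda(Y)$ is
finitely generated, $F_\Lambda(Y)\otimes\Gamma\cong F_\Gamma(Y\otimes\Gamma)$,
and $F_k(Y\otimes k)\cong F(Y\otimes k)$. These isomorphisms are natural and
respect \eqref{E43}.
\end{lemma}

\begin{proof}
The first isomorphism holds because $\Hom(T_w\otimes\Lambda,Y)$ commutes with
base change. Using the maps $\pi_w$ and the horseshoe lemma, we find an exact
sequence $P_1\to P_0\to Y\to0$, where the $P_i$ are finite sums of words and
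the kernels are $\nabla$-filtered. It stays exact under each
$\Hom(T_w\otimes\Lambda,-)$. So $F_\Lambda(Y)$ is the cokernel of
$F_\Lambda(P_1)\to F_\Lambda(P_0)$, and is finitely generated. The natural map
$F_k\to F$ given by $f\otimes a\mapsto F(f)a$ is bijective on words. Since $F$
is exact, it is bijective on $Y\otimes k$.
\end{proof}

\begin{lemma}\label{prime}
There is a maximal ideal $\pp$ of $\Lambda$ such that the image of $q$ in the
finite field $\kappa=\Lambda/\pp$ is admissible.
\end{lemma}

\begin{proof}
If $q$ is a root of unity, any $\pp$ will do. Otherwise it suffices to find a
prime $\ell\ge5$ such that $1-q^\ell$ is not a unit. In characteristic zero,
$x+y=1$ has only finitely many solutions in units of $\Lambda$ \cite{La}, so
almost every $\ell$ works. In characteristic $p$, the element $q$ is
transcendental. By Chevalley's theorem, the image of
$\operatorname{Spec}\Lambda\to\operatorname{Spec}\mathbb F_p[q]$ omits only
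finitely many points, and again almost every $\ell$ works.
\end{proof}

The next argument is the one by which representation categories are recovered
from their tilting modules in \cite{Co,CEH}.

\begin{lemma}\label{extend}
$F_\kappa$ is a dimension-preserving fibre functor for $A_\kappa$.
\end{lemma}

\begin{proof}
Over $\kappa$, the module $T_w$ is the direct sum of the indecomposable tilting
module of highest weight $\lambda_w$ and others of smaller highest weight. So
every tilting module is a summand of a sum of words. Hence $F_\kappa$ is
monoidal on tilting modules, and by induction on the highest weight it
preserves their dimensions. Also, the definition of $F_\kappa$ is unchanged if
we use all tilting modules in place of words.

The map \eqref{E43} is bijective whenever its first argument is a tilting
module $T$. To construct the inverse, let $T'$ be a dual of $T$, with
evaluation $T'\otimes T\to\kappa$; it is again tilting. Let
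$\sum a_i\otimes b_i\in F_\kappa(T)\otimes F_\kappa(T')$ be the image of the
coevaluation. A map $f\colon T_w\to T\otimes Y$ corresponds to a map
$f'\colon T'\otimes T_w\to Y$. Send $f\otimes a$ to
$\sum a_i\otimes(f'\otimes(b_i\otimes a))$. The duality identities show that
this is inverse to \eqref{E43}.

Given a short exact sequence in $\cC(A_\kappa)$, choose $\Sigma$ for its terms
as in (Q4). After tensoring with $\Sigma$, the sequence splits. So its image
under $F_\kappa$ becomes exact after tensoring with the nonzero space
$F_\kappa(\Sigma)$. Thus $F_\kappa$ is exact. If $\Sigma\otimes Y$ is tilting,
then
$$F_\kappa(\Sigma)\otimes F_\kappa(Y)\otimes F_\kappa(Y')\cong
F_\kappa(\Sigma\otimes Y\otimes Y')\cong
F_\kappa(\Sigma)\otimes F_\kappa(Y\otimes Y'),$$
so \eqref{E43} is always bijective. Finally,
$\dim\Sigma\cdot\dim F_\kappa(Y)=\dim(\Sigma\otimes Y)$. Hence $F_\kappa$
preserves dimensions, and in particular is faithful.
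\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main3}}]
A fibre functor for $K$ restricts to one for $A=\Oq(G)$, and $F(K)$ is a factor
ring of $F(A)$. So let $K=A$. It suffices to prove that $F(\widetilde A)$ is
noetherian.

Consider the graded $\Lambda$-algebra $R=\bigoplus_nF_\Lambda(A_{\le n})t^n$.
By (Q2) and Lemma \ref{basechange}, its components are finitely generated, and
$$R\otimes k=F(\widetilde A),\qquad
R\otimes\kappa=F_\kappa(\widetilde A_\kappa).$$
These two algebras have the same Hilbert series, by Lemma \ref{extend}. So each
component of $R_\pp$ is free over the local domain $\Lambda_\pp$.

Choose a valuation ring $V$ of $k$ dominating $\Lambda_\pp$, with residue field
$\kappa'$. By Proposition \ref{finite}, $F_\kappa(A_\kappa)$ maps to some
$M_d(\kappa)$. By Lemma \ref{theta}, the ring $M_d(\widetilde A_{\kappa'})$ is
then free on both sides over $R\otimes\kappa'$. Hence $R\otimes\kappa'$ is
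noetherian, by Lemma \ref{rees}.

Let $I$ be a graded left ideal of $R\otimes k$. Finitely generated torsionfree
$V$-modules are free, so each component of $I\cap(R\otimes V)$ is a direct
summand. Its reduction is therefore a graded left ideal of $R\otimes\kappa'$
with the same Hilbert series as $I$. This assignment preserves strict
inclusions. So $R\otimes k$ has the ascending chain condition on graded left
ideals, and is left noetherian. The same argument applies on the right.
\end{proof}

By Goldie's theorem, a nonzero noetherian algebra maps to a simple artinian
one. Combining this with Proposition \ref{propC}, we obtain:

\begin{corollary}\label{all}
Let $K$ be as in Theorem \textup{\ref{main2}}. Every dimension-preserving fibre
functor $F$ for $K$ satisfies \textup{(P)}. If $B$ is a graded $K$-comodule
algebra satisfying \textup{(N)}, then $F(B)$ is noetherian and satisfies
\textup{(C)}.\qed
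\end{corollary}

\section{Proof of Theorem \ref{main2}}

Let $K_{\le n}$ be the image of $A_{\le n}$ in $K$. By Lemma \ref{rees},
$\widetilde K$ satisfies (N). Let $\Phi\colon\cC(K)\to\cC(H)$ be a monoidal
equivalence.

\begin{lemma}\label{growth}
If $\GKdim H<\infty$, then $\Phi$ preserves dimensions.
\end{lemma}

\begin{proof}
Let $F$ be $\Phi$ followed by the forgetful functor, and filter $Z=F(K)$ by the
spaces $Z_{\le n}=F(K_{\le n})$. Choose $e$ such that $\widetilde K$ is
generated in degrees at most $e$, and let $C\subseteq H$ be the coefficient
space of $\Phi(K_{\le e})$. The comodule $K_{\le n}$ is a subquotient of
$K_{\le e}^{\otimes n}$. So each composition factor of $\Phi(K_{\le n})$ embeds
in $C^n$, and
$$\dim Z_{\le n}\le\dim K_{\le n}\cdot\dim C^n.$$
The right side grows polynomially.

An embedding of free modules $Z^a\to Z^b$ gives
$a\dim Z_{\le n}\le b\dim Z_{\le n+c}$ for some $c$ and all $n$. Hence $a\le b$.
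Lemma \ref{theta} with $D=Z$ now shows that $\dim F(Y)=\dim Y$ for all $Y$.
\end{proof}

Suppose that $\Phi$ preserves dimensions. Linear duality turns right comodules
into left comodules and respects tensor products. So $Y^*\mapsto\Phi(Y)^*$ is a
dimension-preserving monoidal equivalence between the categories of left
comodules. Applying the two equivalences in succession gives one from
$K$-bicomodules to $H$-bicomodules.

As a bicomodule, $K$ is the coend of the spaces $Y^*\otimes Y$ over $\cC(K)$,
and its multiplication is induced by tensor products of comodules. The same
holds for $H$. So this equivalence takes the algebra $K$ to the algebra $H$,
and subcoalgebras to subcoalgebras. Forgetting the coactions, we obtain a
dimension-preserving fibre functor $\mathbf F$ for $K^{\mathrm{cop}}\otimes K$
with
\begin{equation}\tag{E5.1}\label{E51}
\mathbf F(K)\cong H .
\end{equation}
By (Q1), $K^{\mathrm{cop}}\otimes K$ is a Hopf factor of $\Oq(G\times G)$.

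\begin{proof}[Proof of Theorem \textup{\ref{main2}}]
Filter $H$ by the subcoalgebras $H_{\le n}=\mathbf F(K_{\le n})$. Then
$\widetilde H=\mathbf F(\widetilde K)$ satisfies (C), by Corollary \ref{all}
for $G\times G$. The Rees rings of $H$ and $K$ are affine and have the same
Hilbert series, so $\GKdim H=\GKdim K$. Give any Hopf factor of $H$ the image
filtration. Its Rees ring is a graded factor of $\widetilde H$, and so satisfies
(C). Now apply Proposition \ref{hopf}.
\end{proof}

\section{Proof of Theorem \ref{main1}}

In this section $q$ is as in Theorem \ref{main1}. Then $A=\Oq(G)$ is a
cosemisimple domain (see \cite[I.8.9]{BG2} and \cite[\S2]{Ya}). It remains to
treat global dimension and zero divisors. For the former we use Bichon's method
of transporting Yetter--Drinfeld resolutions \cite{Bi2}.

\begin{lemma}\label{regular}
Every twist $H$ of $A$ has finite global dimension.
\end{lemma}

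\begin{proof}
The global dimension of a Hopf algebra is the projective dimension of its
trivial module \cite[Corollary 1.4]{BG1}. We may therefore extend $k$ and assume
that it contains the required fractional powers of $q$.

A monoidal equivalence of comodule categories induces one of the categories of
Yetter--Drinfeld modules. The forgetful functor from Yetter--Drinfeld modules to
comodules has a left adjoint, whose values are free as modules \cite{Bi2}. So
projective Yetter--Drinfeld modules over $H$ are projective $H$-modules. It thus
suffices to show that $k$ has finite projective dimension in the category of
Yetter--Drinfeld modules over $A$.

Since $A$ is coquasitriangular, this is the category of equivariant modules
over the transmuted algebra $L$ of $A$, and $k$ corresponds to the counit
\cite[\S7.4]{Ma}. We claim that $k$ has finite flat dimension as an ordinary
$L$-module. For $q=1$ we have $L=k[G]$, and this is clear.

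Otherwise, let $U$ be the quantized enveloping algebra with torus
$\{K_\mu\mid\mu\in X\}$. It has finite global dimension
\cite[Proposition 2.2]{BG1}. The $R$-matrix identifies the augmented algebra $L$
with
$$\bigoplus_{\lambda\in X^+}(\operatorname{ad}U)(K_{-2\lambda})\subseteq U$$
(see \cite{JL} and \cite[Chapter 3]{VY}). The elements $K_{-2\lambda}$ are
normal in $L$. Let $L'$ be obtained by inverting them. The formulas
$$(\operatorname{ad}E_i)x=E_ix-K_ixK_i^{-1}E_i,\qquad
(\operatorname{ad}F_i)x=(F_ix-xF_i)K_i$$
show that $L'$ is generated by the $E_i$, the $F_iK_i$ and the $K_{2\mu}$. So
$U$ is a crossed product of $L'$ by $X/2X$, and $\gldim L'\le\gldim U$. The
counit is $1$ on each $K_{-2\lambda}$, so $k$ is an $L'$-module. As $L'$ is flat
over $L$, the claim follows.

Because $A$ is noetherian, $k$ has a resolution by free Yetter--Drinfeld modules
on finite dimensional comodules $V_j$. These correspond to the modules
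$L\otimes V_j$. A high enough syzygy $N$ is finitely presented and flat over
$L$, hence projective. Equivariant maps out of $N$ are the coinvariants of the
comodule $\Hom_L(N,-)$. Since $A$ is cosemisimple, $N$ is projective as an
equivariant module.
\end{proof}

Now let $G$ be simply connected. Let
$S=\bigoplus_{\lambda\in X^+}\nabla(\lambda)\subseteq A$ be the
multihomogeneous coordinate ring of the quantum flag variety. It is a comodule
algebra and a domain. It satisfies (N), because projection to the highest
weight spaces of the left factors in (Q2) makes it a factor ring of $\gr A$.

\begin{lemma}\label{domain}
If $F$ is a dimension-preserving fibre functor for $A$, then $R=F(S)$ is a
domain.
\end{lemma}

\begin{proof}
By Corollary \ref{all}, $F$ satisfies (P) and $R$ is noetherian. Let $M$ be a
finitely generated $X$-graded left $R$-module. Define a linear map
$h\colon\ZZ[X]\to\ZZ$ by $h(e^\lambda)=\dim M_\lambda$. We write $\lambda\gg0$ to
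mean that $\lambda$ lies in a suitable translate of $X^+$. We first show that
$M$ has an integral multiplicity.

Let $V\in\cC(A)$ have weights $\mu_1,\dots,\mu_s$. The tensor identity gives
$V\otimes S_\lambda=\Ind(V\otimes k_\lambda)$. So a Borel-stable flag in $V$
filters $V\otimes S$ by equivariant right $S$-submodules. By Kempf vanishing,
the $j$th factor embeds in the shift $S(\mu_j)$, with equality in degrees
$\lambda\gg0$. Apply $F$, and let $N_j\subseteq R(\mu_j)$ be the resulting
factors. Resolving $M$ by finitely generated free modules, we find that
$$(N_j\otimes_RM)_\lambda=M_{\lambda+\mu_j},\qquad\Tor_1^R(N_j,M)_\lambda=0$$
for $\lambda\gg0$. Therefore
$h(e^\lambda(\operatorname{ch}V-\dim V))=0$ for $\lambda\gg0$.

Let $I\subseteq\ZZ[X]$ be the ideal generated by the elements
$\operatorname{ch}V-\dim V$. For each $f\in I$ we now have $h(e^{n\rho}f)=0$ for
$n\gg0$. Since $G$ is simply connected, $\ZZ[X]/I$ is the Grothendieck ring of
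the complex flag variety \cite{KK}. Let $b$ be the dimension of this variety,
and let $f_0\in\ZZ[X]$ represent the class of a point. The line bundle given by
$\rho$ has degree $b!$, because $\dim\nabla(n\rho)=(n+1)^b$. Hence
$$(e^\rho-1)^b\equiv b!\,f_0,\qquad e^\lambda f_0\equiv f_0\pmod I.$$
It follows that $h(e^{n\rho}f_0)$ is a constant integer $e(M)$ for $n\gg0$, and
that
$$\dim M_{\lambda+n\rho}=e(M)\,n^b+O(n^{b-1})\qquad\text{for every }\lambda.$$
Thus $e$ is nonnegative, additive and invariant under shifts, and $e(R)=1$.

Next let $0\ne a\in R_\mu$. We show that $e(Ra)>0$. Write
$\theta(a)=\sum_{i=1}^ca_i\otimes d_i$, with the $a_i\in S_\mu$ nonzero and the
$d_i\in D$ linearly independent. Since $S$ is a domain, $w\theta(a)\ne0$ for
every nonzero $w\in S_\lambda$. For a functional $\xi$ on $S_{\lambda+\mu}$, the
map $w\mapsto(\xi\otimes1)(w\theta(a))$ has rank at most $c$ over $k$. We can
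therefore choose successively at least $(\dim S_\lambda)/c$ pairs $(w_i,\xi_i)$
such that $(\xi_i\otimes1)(w_j\theta(a))$ is nonzero for $j=i$ and zero for
$j>i$.

The left $D$-modules $\sum_{j\ge i}Dw_j\theta(a)$ then decrease strictly with
$i$. By Lemma \ref{theta},
$(S_\lambda\otimes D)\theta(a)\cong D\otimes R_\lambda a$. Hence
$$\dim R_\lambda a\ge\frac{\dim S_\lambda}{c\cdot\len D},$$
and $e(Ra)>0$.

By integrality, every nonzero graded left ideal of $R$ has $e=1$. The left
annihilator of $a$ has $e=e(R)-e(Ra)=0$, so it is zero. As $X$ is an orderable
group, $R$ is a domain.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main1}}]
By Lemma \ref{growth}, $H$ is a twist of $A$. By Theorem \ref{main2},
Proposition \ref{hopf} and (Q2), it is affine, noetherian,
Auslander--Gorenstein and Cohen--Macaulay, with
$\injdim H=\GKdim H=\dim G$. Its global dimension is finite by Lemma
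\ref{regular}, and so equals $\injdim H$.

Suppose $G$ is simply connected. By (Q2), $\gr A$ is the subalgebra spanned by
the components of degree $(\lambda,\lambda)$ in the algebra $S$ for $G\times G$.
With $\mathbf F$ as in \eqref{E51}, we get
$\gr H=\mathbf F(\gr A)\subseteq\mathbf F(S)$. By Lemma \ref{domain}, $\gr H$ is
a domain, and hence so is $H$.
\end{proof}

\begin{corollary}\label{SLn}
Let $H$ be a cosemisimple Hopf algebra over $\CC$ whose simple comodules
correspond to those of $SL_n(\CC)$, with the same dimensions and tensor product
multiplicities. Then $H$ is noetherian, Auslander-regular and Cohen--Macaulay,
and $\gldim H=\GKdim H=n^2-1$.
\end{corollary}

\begin{proof}
By the theorem of Kazhdan and Wenzl \cite{KW}, $\cC(H)$ is obtained from
$\cC(\Oq(SL_n))$ by multiplying the associativity constraint by a $3$-cocycle
on the grading group $\ZZ/n$. Here $q=1$ or $q$ is not a root of unity. The
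category $\cC(\Oq(GL_n))$ is graded by $\ZZ$, where the cocycle becomes a
coboundary. So restriction gives a dimension-preserving monoidal functor
$\cC(\Oq(GL_n))\to\cC(H)$ whose image contains every simple comodule.

By Tannakian reconstruction, $H$ is a Hopf factor of a twist of $\Oq(GL_n)$.
Since $\Oq(GL_n)$ is a Hopf factor of $\Oq(SL_{n+1})$, Theorem \ref{main2}
applies to $H$. Furthermore, $H$ is strongly $\ZZ/n$-graded, and its identity
component is a twist of $\Oq(PGL_n)$. That component has global dimension and
GK-dimension $n^2-1$ by Theorem \ref{main1}. Both dimensions pass to $H$, since
the grading group is finite and $n$ is invertible in $\CC$.
\end{proof}

\begin{thebibliography}{AjSZ}

\bibitem[AjSZ]{AjSZ} K. Ajitabh, S.P. Smith and J.J. Zhang,
\emph{Auslander--Gorenstein rings}, Comm. Algebra \textbf{26} (1998).

\bibitem[AST]{AST} H.H. Andersen, C. Stroppel and D. Tubbenhauer,
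\emph{Cellular structures using $U_q$-tilting modules}, Pacific J. Math.
\textbf{292} (2018).

\bibitem[AW]{AW} H.H. Andersen and K. Wen, \emph{Representations of quantum
algebras. The mixed case}, J. Reine Angew. Math. \textbf{427} (1992).

\bibitem[ASZ]{ASZ} M. Artin, L.W. Small and J.J. Zhang, \emph{Generic flatness
for strongly noetherian algebras}, J. Algebra \textbf{221} (1999).

\bibitem[ATV]{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras
associated to automorphisms of elliptic curves}, The Grothendieck Festschrift
I, Birkh\"auser, 1990.

\bibitem[AZ]{AZ} M. Artin and J.J. Zhang, \emph{Noncommutative projective
schemes}, Adv. Math. \textbf{109} (1994).

\bibitem[Bi1]{Bi1} J. Bichon, \emph{The representation category of the quantum
group of a non-degenerate bilinear form}, Comm. Algebra \textbf{31} (2003).

\bibitem[Bi2]{Bi2} J. Bichon, \emph{Hochschild homology of Hopf algebras and
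free Yetter--Drinfeld resolutions of the counit}, Compos. Math. \textbf{149}
(2013).

\bibitem[Br]{Br} K.A. Brown, \emph{Report on AS-Gorenstein Hopf algebras},
arXiv:2605.00774.

\bibitem[BG1]{BG1} K.A. Brown and K.R. Goodearl, \emph{Homological aspects of
noetherian PI Hopf algebras and irreducible modules of maximal dimension},
J. Algebra \textbf{198} (1997).

\bibitem[BG2]{BG2} K.A. Brown and K.R. Goodearl, \emph{Lectures on Algebraic
Quantum Groups}, Birkh\"auser, 2002.

\bibitem[BZ]{BZ} K.A. Brown and J.J. Zhang, \emph{Dualising complexes and
twisted Hochschild (co)homology for noetherian Hopf algebras}, J. Algebra
\textbf{320} (2008).

\bibitem[CS]{CS} A. Chirvasitu and S.P. Smith, \emph{Exotic elliptic algebras},
arXiv:1502.01744.

\bibitem[Co]{Co} K. Coulembier, \emph{Monoidal abelian envelopes}, Compos.
Math. \textbf{157} (2021).

\bibitem[CEH]{CEH} K. Coulembier, I. Entova-Aizenbud and T. Heidersdorf,
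\emph{Monoidal abelian envelopes and a conjecture of Benson and Etingof},
Algebra Number Theory \textbf{16} (2022).

\bibitem[Da]{Da} A. Davies, \emph{Cocycle twists of algebras},
arXiv:1504.06299.

\bibitem[El]{El} B. Elias, \emph{Light ladders and clasp conjectures},
arXiv:1510.06840.

\bibitem[ESS]{ESS} P. Etingof, T. Schedler and O. Schiffmann, \emph{Explicit
quantization of dynamical $r$-matrices for finite dimensional semisimple Lie
algebras}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem[Ge1]{Ge1} S. Gelaki, \emph{Twisting of affine algebraic groups, I},
arXiv:1406.2987.

\bibitem[Ge2]{Ge2} S. Gelaki, \emph{Twisting of affine algebraic groups, III},
arXiv:2610.29948.

\bibitem[GZ]{GZ} K.R. Goodearl and J.J. Zhang, \emph{Homological properties of
quantized coordinate rings of semisimple groups}, Proc. London Math. Soc.
\textbf{94} (2007).

\bibitem[JL]{JL} A. Joseph and G. Letzter, \emph{Separation of variables for
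quantized enveloping algebras}, Amer. J. Math. \textbf{116} (1994).

\bibitem[KW]{KW} D. Kazhdan and H. Wenzl, \emph{Reconstructing monoidal
categories}, Adv. Soviet Math. \textbf{16}, Part 2 (1993).

\bibitem[KK]{KK} B. Kostant and S. Kumar, \emph{$T$-equivariant $K$-theory of
generalized flag varieties}, J. Differential Geom. \textbf{32} (1990).

\bibitem[La]{La} S. Lang, \emph{Integral points on curves}, Publ. Math. IH\'ES
\textbf{6} (1960).

\bibitem[LS]{LS} T. Levasseur and J.T. Stafford, \emph{The quantum coordinate
ring of the special linear group}, J. Pure Appl. Algebra \textbf{86} (1993).

\bibitem[LWZ]{LWZ} D.-M. Lu, Q.-S. Wu and J.J. Zhang, \emph{Hopf algebras with
rigid dualizing complexes}, Israel J. Math. \textbf{169} (2009).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to Quantum Groups},
Birkh\"auser, 1993.

\bibitem[Ma]{Ma} S. Majid, \emph{Foundations of Quantum Group Theory},
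Cambridge Univ. Press, 1995.

\bibitem[Oh]{Oh} C. Ohn, \emph{Quantum $SL(3,\CC)$'s with classical
representation theory}, J. Algebra \textbf{213} (1999); completed in
\emph{Quantum $SL(3,\CC)$'s: the missing case}.

\bibitem[RH]{RH} S. Ryom-Hansen, \emph{A $q$-analogue of Kempf's vanishing
theorem}, Mosc. Math. J. \textbf{3} (2003).

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Existence theorems for dualizing
complexes over non-commutative graded and filtered rings}, J. Algebra
\textbf{195} (1997).

\bibitem[VY]{VY} C. Voigt and R. Yuncken, \emph{Complex Semisimple Quantum
Groups and Representation Theory}, Lecture Notes in Math. 2264, Springer, 2020.

\bibitem[WZ]{WZ} Q.-S. Wu and J.J. Zhang, \emph{Gorenstein property of Hopf
graded algebras}, Glasgow Math. J. \textbf{45} (2003).

\bibitem[Ya]{Ya} M. Yakimov, \emph{On the spectra of quantum groups}, Mem.
Amer. Math. Soc. \textbf{229} (2014).

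\bibitem[YZ]{YZ} A. Yekutieli and J.J. Zhang, \emph{Rings with Auslander
dualizing complexes}, J. Algebra \textbf{213} (1999).

\bibitem[Zh]{Zh} R. Zhu, \emph{Artin--Schelter Gorenstein property of Hopf
Galois extensions}, arXiv:2501.02828.

\end{thebibliography}

\end{document}
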